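# A short proof of cutoff for the lamplighter chain on thin tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dembo, Ding, Miller and Peres located the total-variation cutoff of the lamplighter chain on $\mathbb Z_n^2\times\mathbb Z_{\lfloor a\log n\rfloor}$ and found a phase transition in $a$. We give a short proof of their theorem for every $a>0$. We compare the unvisited set with a level set of the Gaussian free field and split that field into finitely many finite-range pieces. The upper bound then follows by iterating one exponential-moment inequality, and the lower bound by iterating Chebyshev's inequality. The cover time is a by-product.

## 1. Introduction

### The theorem

Fix $a>0$. Let $h=\lfloor a\log n\rfloor$, and let $V=\mathbb Z_n^2\times\mathbb Z_h$ have nearest-neighbour edges and origin $o$. A state of the *lamplighter chain* consists of lamps $\sigma\in\{\pm1\}^V$ and a position $x\in V$. At each step, with probability $\kappa$, the walker moves to a uniform neighbour $y$ and the lamps at $x$ and $y$ are resampled independently and uniformly. Otherwise nothing happens. Here $\kappa\in(0,1]$ is fixed: $\kappa=\frac12$ gives the lazy chain, and $\kappa=1$ gives simple random walk on the lamplighter graph.

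By symmetry we may start at $o$ with all lamps $+1$. Let $d_n(\ell)$ be the total-variation distance from the uniform law after $\ell$ steps. If $\kappa=1$ and $n,h$ are both even, the chain is periodic. In that case only, "uniform" means uniform on the states whose position has the parity of $\ell$.

Let $q$ be the probability that simple random walk on $\mathbb Z^3$ never returns to its starting point. Put
$$r_3=\frac1{6q},\qquad \phi=\pi r_3a,\qquad T=\frac{6}{\pi\kappa}\,n^2(\log n)^2,$$
$$\Psi=\begin{cases}\bigl(1+(1-\tfrac1{\sqrt2})\phi\bigr)^2,&\phi\le1+\sqrt2,\\[2pt] \phi+\frac12,&\phi>1+\sqrt2.\end{cases}$$

**Theorem 1.** *As $n\to\infty$, $d_n(\lfloor sT\rfloor)\to1$ if $0<s<\Psi$, and $d_n(\lfloor sT\rfloor)\to0$ if $s>\Psi$. That is, the chain has cutoff at $\Psi T$.*

**Theorem 2.** *The expected time for the walker to cover $V$ is $(1+2\phi+o(1))T$.*

The cutoff therefore occurs at the fraction $\Psi/(1+2\phi)$ of the cover time. This fraction tends to $1$ as $a\to0$, and equals $\frac12$ exactly when $a\ge\pi r_3(1+\sqrt2)$.

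### Previous work

Both theorems are due to Dembo, Ding, Miller and Peres [4]. Their time scale $t^{\square}_{\rm cov}$ is asymptotic to our $T$ with $\kappa=1$. Earlier, Peres and Revelle [15] had shown that the fraction is $1$ for $\mathbb Z_n^2$, using the cover time found in [5]. Miller and Peres [14] had shown that it is $\frac12$ for $\mathbb Z_n^d$ with $d\ge3$.

To my knowledge, the 46-page paper [4] contains the only previous proof of Theorem 1. Its upper bound classifies points by their profiles of excursion counts across nested cylinders and balls. This requires Harnack and Green function estimates for conditioned walks, large deviations for the counts, and an optimization over all admissible profiles. Its lower bound adapts the multiscale second-moment proofs of [6] and [7]. The free field is used in [4] only for Theorem 2, through [8] and [3].

### What is new

The contribution of this paper is the proof, which uses none of those estimates or results. There are three main simplifications.

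1. Jensen's inequality transfers the entire upper bound from the walk to a level set of the free field (Section 5).
2. For the level set, it suffices to control the *maximum* of the coarse field at each scale (Proposition 5). No profiles appear.
3. With an exact finite-range decomposition, clusters of high points are found by counting one scale at a time (Lemma 6). No two-point estimate across scales is needed.

Beyond textbook facts, we quote only the second Ray–Knight theorem and its one-sided form. Both hold on every finite connected graph and are stated in Section 4. Every estimate about the thin torus is proved here.

Several ideas are borrowed. The truncated $L^2$ bound is from [14]. The test used for the lower bound, formula (1) below, and the plan of bounding an exponential moment scale by scale are from [4]. Finite-range decomposition by Chebyshev polynomials is due to Bauerschmidt [2]; we use an explicit Fejér-kernel version. Lemma 4 is Janson's colouring argument [11]. Discarding the top scale in a second-moment argument is familiar from [3, 12]. Retaining the points where the auxiliary Ray–Knight field is small appears in [9, 1].

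### The threshold

The constant $\Psi$ enters only through the identity
$$\sqrt\Psi=\max_{0\le\rho\le1}\Bigl\{1-\rho+\sqrt{\rho(\phi+\rho/2)}\Bigr\}.\tag{1}$$
To verify it, note that the derivative in $\rho$ has the sign of $\phi^2-2\phi\rho-\rho^2$. The maximum is thus at $\rho=\min\{1,(\sqrt2-1)\phi\}$, and substitution gives (1).

In the normalization below, $1-\rho$ is the maximum of the part of the field at scales above $n^\rho$. The square root is the height that the rest of the field reaches at about $n^\rho$ points of a ball of radius $n^\rho$. That is the number of untouched lamps needed to stand out from the noise in the ball.

**Conventions.** Limits are taken as $n\to\infty$ with all other parameters fixed, and "whp" means with probability tending to $1$. Constants may depend on the fixed parameters. Balls and distances refer to the graph metric. A random field on $V$ has *range $R$* if its values at any set of points with pairwise distances greater than $R$ are mutually independent. A prime denotes an independent copy.

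## 2. Decomposing the free field

The *free field* on a finite connected graph, pinned at $o$, is the centred Gaussian field $\Gamma$ with $\Gamma(o)=0$ and $\mathbb E(\Gamma(x)-\Gamma(y))^2=R_{\rm eff}(x,y)$. Here the effective resistance is $R_{\rm eff}(x,y)=\langle\delta_x-\delta_y,\Delta^{-1}(\delta_x-\delta_y)\rangle$, where $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$ is inverted on functions with sum zero.

We measure heights in units of
$$b=\sqrt{2\log n/(\pi a)}.$$
Say that a centred Gaussian variable $Z$ has *weight* $v$ if $\operatorname{Var}Z=(v+o(1))/(4\log n)$, or equivalently $b^2\operatorname{Var}Z\to v/(2\pi a)$. For fixed $v,z>0$, the Gaussian tail estimate then reads
$$\mathbb P(Z\ge z)=n^{-2z^2/v+o(1)}.\tag{2}$$

Fix an integer $m\ge2$. Let $R_0$ be the least power of two that is at least $\log\log n$. For $1\le k\le m$, let $R_k$ be the least power of two that is at least $2n^{k/m}$. The number $D_k$ of points in a ball of radius $R_k$ satisfies
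$$D_0=o(\log n),\qquad D_k=n^{2k/m+o(1)}\quad(0\le k\le m).\tag{3}$$

**Lemma 3.** *There are independent, stationary, centred Gaussian fields $\xi_0,\dots,\xi_m$ on $V$ with the following properties, where $\eta=\sum_j\xi_j$ and $\eta_k=\sum_{j>k}\xi_j$.*

(i) *The field $b(\eta-\eta(o))$ is the free field pinned at $o$.*

(ii) *The field $\xi_k$ has range $R_k$ and weight $v_k$, where $v_0=2\phi$ and $v_1=\dots=v_m=1/m$.*

(iii) *For each $0\le k\le m$ and $\varepsilon>0$, whp*
$$\max_{\operatorname{dist}(x,y)\le R_k/\log n}|\eta_k(x)-\eta_k(y)|\le\varepsilon\qquad\text{and}\qquad\max_x\eta_k(x)\le1-\frac km+\varepsilon.$$

**Proof.** The characters $e^{i\omega\cdot x}$ of $V$ are indexed by the points $\omega\in(-\pi,\pi]^3$ of the lattice $(\frac{2\pi}n\mathbb Z)^2\times\frac{2\pi}h\mathbb Z$. They diagonalize $\Delta$, with eigenvalues
$$\lambda(\omega)=4\sum_{i=1}^3\sin^2(\omega_i/2)\in[0,12].$$
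For $\omega\neq0$ we have $\lambda\asymp|\omega|^2$ and $1/\lambda=|\omega|^{-2}+O(1)$. If $g\ge0$ on $[0,12]$, then $g(\Delta)$ is the covariance of a stationary Gaussian field with variance $|V|^{-1}\sum_\omega g(\lambda(\omega))$.

*Construction.* Write $\lambda=12\sin^2\alpha$. For $R$ a power of two, set
$$F_R(\lambda)=\Bigl(\frac{\sin R\alpha}{R\sin\alpha}\Bigr)^2.$$
Since $\cos2R\alpha$ is a polynomial of degree $R$ in $\cos2\alpha=1-\lambda/6$, the function $F_R$ is a polynomial in $\lambda$ of degree $R-1$, with $F_R(0)=1$. Also $F_1=1$ and $F_R-F_{2R}=F_R\sin^2R\alpha$, so $F_R$ decreases in $R$. Summing these differences and using $|\sin R\alpha|\le R|\sin\alpha|$ gives the second of the following bounds; the first is immediate:
$$0\le F_R\le\min\Bigl\{1,\frac{12}{R^2\lambda}\Bigr\},\qquad 1-F_R\le R^2\lambda.\tag{4}$$
Define
$$g_0=\frac{1-F_{R_0}}\lambda,\qquad g_k=\frac{F_{R_{k-1}}-F_{R_k}}\lambda\quad(0<k<m),\qquad g_m=\frac{F_{R_{m-1}}}\lambda,$$
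with $g_m(0)=0$. For $k<m$, the function $g_k$ extends to a polynomial of degree less than $R_k$, and $0\le g_k\le R_k^2$ on $[0,12]$.

Let the $\xi_k$ be independent with covariances $b^{-2}g_k(\Delta)$. Since $\sum_kg_k=1/\lambda$ for $\lambda>0$, (i) holds. For $k<m$, the field $\xi_k$ has range $R_k$ because $\Delta^j(x,y)=0$ when $\operatorname{dist}(x,y)>j$. For $k=m$ this is trivial, as $R_m$ exceeds the diameter.

*The weight of $\xi_0$.* The function $g_0(\lambda(\omega))$ is a trigonometric polynomial of degree less than $R_0<h$. Its average over our frequencies therefore equals its average over $[-\pi,\pi]^3$. By monotone convergence and the Fourier formula for the Green function of $\mathbb Z^3$,
$$b^2\operatorname{Var}\xi_0(x)\to\int_{[-\pi,\pi]^3}\frac{d\omega}{(2\pi)^3\lambda(\omega)}=\frac1{6q}=\frac{2\phi}{2\pi a}.$$

*The other weights.* It suffices to show that $\eta_k$ has weight $1-k/m$ for $0\le k<m$, and then take differences. Put $R=R_k$. The zero frequency contributes at most $mR_{m-1}^2/|V|=o(1)$, so
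$$b^2\operatorname{Var}\eta_k(x)=\frac1{|V|}\sum_{\omega\ne0}\frac{F_R(\lambda(\omega))}{\lambda(\omega)}+o(1).$$

Consider first the terms with $\omega_3\ne0$. By (4),
$$F_R/\lambda\le F_R^{1/4}/\lambda\le CR^{-1/2}|\omega|^{-5/2}.$$
The lattice cell centred at such an $\omega$ has volume $(2\pi)^3/|V|$, and each of its points $w$ satisfies $|w|\le2|\omega|$. These terms thus contribute at most $CR^{-1/2}\int_{|w|\le4\pi}|w|^{-5/2}\,dw=o(1)$.

The remaining terms have $\omega=(2\pi y/n,0)$ with $y\in\mathbb Z^2\setminus\{0\}$. By (4), the summand is $|\omega|^{-2}+O(R^2)$, which we use for $|y|\le n/R$. It is also $O(R^{-2}|\omega|^{-4})$, which we use for $|y|>n/R$. Each of the two $O$-terms sums to $O(n^2)$. The contribution is therefore
$$\frac1{4\pi^2h}\sum_{0<|y|\le n/R}\frac1{|y|^2}+O\Bigl(\frac1h\Bigr)=\frac{\log(n/R)}{2\pi h}+O\Bigl(\frac1h\Bigr)\to\frac{1-k/m}{2\pi a}.$$
This proves (ii).

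*Proof of (iii).* As $\eta_m=0$, assume $k<m$. For neighbours $x,y$ we have $|e^{i\omega\cdot x}-e^{i\omega\cdot y}|^2\le\lambda(\omega)$. Hence, by (4),
$$\mathbb E(\eta_k(x)-\eta_k(y))^2\le\frac1{b^2|V|}\sum_{\omega\ne0}\frac{12}{R_k^2\lambda(\omega)}\le\frac{12\operatorname{Var}\eta(o)}{R_k^2}\le\frac C{R_k^2\log n}.$$
By the triangle inequality, increments over distance at most $R_k/\log n$ have variance $O((\log n)^{-3})$. A union bound over pairs gives the first claim.

Next choose $n^{2(1-k/m)+o(1)}$ points such that every vertex is within $R_k/\log n$ of one of them. (Use a grid if $k\ge1$, and all of $V$ if $k=0$.) By (2) and a union bound, whp $\eta_k\le1-k/m+\varepsilon/2$ at all these points. The first claim, with $\varepsilon/2$, now gives the second. ∎

## 3. High points of the field

Let $W_t=\{x\in V:\eta(x)\ge t\}$.

### Above the threshold

**Lemma 4.** *Let $(Z_x)_{x\in V}$ have range $R_k$ and take values in $[0,c]$. Then*
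$$\mathbb E\exp\Bigl(\sum_xZ_x\Bigr)\le\exp\Bigl(e^{cD_k}\sum_x\mathbb EZ_x\Bigr).$$

**Proof.** Put $D=D_k$. Colour $V$ greedily with $D$ colours so that points of equal colour are more than $R_k$ apart. Hölder's inequality across colours and independence within each colour bound the left side by $\prod_x(\mathbb Ee^{DZ_x})^{1/D}$. Finally,
$$\mathbb Ee^{DZ_x}\le1+De^{cD}\,\mathbb EZ_x\le\exp(De^{cD}\,\mathbb EZ_x).\qquad∎$$

**Proposition 5.** *Let $t>\sqrt\Psi$ and let $m$ be large enough. There is a random set $W^*$, determined by $\xi_0,\dots,\xi_m$, such that $W^*=W_t$ whp and*
$$\mathbb E\,16^{|W^*\cap W^{*\prime}|}\to1.$$

**Proof.** By (1) and compactness, for small $\varepsilon\in(0,t-1)$ and all large $m$,
$$\frac{(t-1+\rho-\varepsilon)^2}{\phi+\rho/2}>\rho+\frac2m\qquad\text{for all }\rho\in[0,1].\tag{5}$$
For $-1\le k\le m$, let $\mathcal F_k$ be generated by the fields $\xi_j$ with $j>k$, and put
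$$p_k(x)=\mathbb P(x\in W_t\mid\mathcal F_k).$$
This is a function of $\eta_k(x)$ alone, where $\eta_{-1}=\eta$. In particular, $p_{-1}$ is the indicator of $W_t$.

Set $\theta_{-1}=1$, and $\theta_k=n^{-(k+2)/m}$ for $k\ge0$. If $k\geq 0$ and $\rho=k/m$, then $\eta-\eta_k$ is independent of $\mathcal F_k$ and has weight $2\phi+\rho$. So Lemma 3(iii), (2) and (5) show that whp
$$\max_xp_k(x)\le n^{-(t-1+\rho-\varepsilon)^2/(\phi+\rho/2)+o(1)}\le\theta_k.$$
Thus the events
$$G_k=\{p_j(x)\le\theta_j\text{ for all }x\in V\text{ and }k\le j\le m\}\in\mathcal F_k$$
hold whp. Let $W^*=W_t$ on $G_{-1}$, and $W^*=\emptyset$ otherwise.

Define $\beta_{-1}=\log16$ and $\beta_k=\beta_{k-1}\exp(\beta_{k-1}\theta_{k-1}^2D_k)$, and put
$$M_k=\mathbb E\Bigl[\mathbf 1_{G_k\cap G_k'}\exp\Bigl(\beta_k\sum_xp_k(x)p'_k(x)\Bigr)\Bigr].$$
We claim that $M_{k-1}\le M_k$ for $0\le k\le m$. Condition on $\mathcal F_k$ and $\mathcal F_k'$, and consider
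$$Z_x=\beta_{k-1}\min\{p_{k-1}(x)p'_{k-1}(x),\ \theta_{k-1}^2\}.$$
Under this conditioning, $Z_x$ is a function of $(\xi_k(x),\xi'_k(x))$, so the field $Z$ has range $R_k$. The conditional mean of $Z_x$ is at most $\beta_{k-1}p_k(x)p'_k(x)$. The truncation has no effect on $G_{k-1}\cap G'_{k-1}$, which is contained in $G_k\cap G'_k$. Lemma 4 therefore gives
$$M_{k-1}\le\mathbb E\bigl[\mathbf 1_{G_k\cap G'_k}\,e^{\sum_xZ_x}\bigr]\le M_k,$$
as claimed.

By (3), $\beta_0=n^{o(1)}$, and $\theta_{k-1}^2D_k=n^{-2/m+o(1)}$ for $k\ge1$. By induction, $\beta_m=n^{o(1)}$. Since $|V|\theta_m^2=n^{-4/m+o(1)}$,
$$M_{-1}\le M_m\le\exp(\beta_m|V|\theta_m^2)\to1.$$
Finally, $1\le\mathbb E\,16^{|W^*\cap W^{*\prime}|}\le M_{-1}+2\,\mathbb P(G_{-1}^c)$. ∎

### Below the threshold

**Lemma 6.** *Fix $0\le j<k\le m$ and $0<\gamma<1$. Let $A\subset V$ be deterministic, with $|A|=n^{2k/m+o(1)}$. Put*
$$e_i=\frac{2k}m-2\gamma^2(v_i+\dots+v_{k-1}).$$
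*If $j=0$, assume that $e_0>0$. Then whp at least $n^{e_j-o(1)}$ points $x\in A$ satisfy*
$$\xi_j(x)+\dots+\xi_k(x)\ge\gamma(v_j+\dots+v_k)-3/\sqrt m.$$

**Proof.** Let $A_k=A$. For $i=k-1,\dots,j$, let
$$A_i=\{x\in A_{i+1}:\xi_i(x)\ge\gamma v_i\}.$$
The set $A_{i+1}$ is independent of $\xi_i$. Given this set, $|A_i|$ has mean $\mu=n^{-2\gamma^2v_i+o(1)}|A_{i+1}|$ by (2). Its conditional variance is at most $D_i\mu$, because $\xi_i$ has range $R_i$. By Chebyshev's inequality, $|A_i|\ge\mu/2$ except with conditional probability at most $4D_i/\mu$.

We have $e_i>2i/m$ for $j\le i<k$. For $i\ge1$ this follows from $\gamma<1$, and for $i=0$ it is assumed. So if $|A_{i+1}|\ge n^{e_{i+1}-o(1)}$, then $\mu\ge n^{e_i-o(1)}$ and $D_i/\mu\to0$ by (3). Downward induction gives $|A_j|\ge n^{e_j-o(1)}$ whp.

It remains to include $\xi_k$. By (2) and a union bound, whp $\min_x\xi_k(x)\ge-2/\sqrt m\ge\gamma v_k-3/\sqrt m$. ∎

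**Proposition 7.** *Let $t<\sqrt\Psi$. For a suitable $m$, whp some ball $Q$ satisfies*
$$|W_t\cap Q|>2\sqrt{|Q|}\,\log n.$$

**Proof.** By (1) and continuity, we can choose $m$ and $\rho=k/m$, with $1\le k\le m-2$, such that
$$t<1-\rho+\sqrt{\rho(\phi+\rho/2)}-8/\sqrt m.$$

Apply Lemma 6 to $\xi_{k+1},\dots,\xi_m$ with $A=V$ and $\gamma=1-1/m$. It shows that whp $\max\eta_k\ge1-\rho-4/\sqrt m$. Let $Q$ be the ball of radius $R_k/\log n$ about a maximizer of $\eta_k$. Then $|Q|=n^{2\rho+o(1)}$, and by Lemma 3(iii), whp
$$\eta_k\ge1-\rho-5/\sqrt m\quad\text{on }Q.$$

The ball $Q$ is independent of the stationary fields $\xi_0,\dots,\xi_k$. We may therefore apply Lemma 6 to these fields with $A=Q$ and $\gamma^2=\rho/(4\phi+2\rho)$. Here
$$e_0=\rho+2\gamma^2/m,\qquad\gamma(v_0+\dots+v_k)=\sqrt{\rho(\phi+\rho/2)}.$$
Adding the two lower bounds on heights, whp $|W_t\cap Q|\ge n^{\rho+2\gamma^2/m-o(1)}$. This exceeds $2\sqrt{|Q|}\log n=n^{\rho+o(1)}$. ∎

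## 4. From the field to the walk

On a finite connected graph, start a continuous-time walk at $o$ that jumps across each edge at rate $1$. Stop it at the time $\tau$ when it has spent time $u>0$ at $o$. Let $L(x)$ be the time it has then spent at $x$, and let $\Gamma$ be an independent free field pinned at $o$. We quote two facts about these random vectors:
$$2L+\Gamma^2\ \overset{\rm law}{=}\ \bigl(\sqrt{2u}-\Gamma\bigr)^2,\tag{6}$$
$$\sqrt{2L}\ \text{ is stochastically dominated by }\ \max\{\sqrt{2u}-\Gamma,\,0\}.\tag{7}$$
Identity (6) is the generalized second Ray–Knight theorem [10]; see also [16, Theorem 2.1]. The domination (7), for the coordinatewise order, is Zhai's [16, Theorem 3.1], a variant of a theorem of Lupu [13]. We have replaced $\Gamma$ by $-\Gamma$, which has the same law. The degree-normalized local times of [16] have the law of our $L$.

Let $X_\ell$ be the lamplighter's position after $\ell$ steps. Write
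$$U_\ell=V\setminus\{X_0,\dots,X_\ell\},\qquad U(s)=U_{\lfloor sT\rfloor}.$$

**Lemma 8.** *Fix $s,t>0$ and $m\ge2$.*

(a) *If $t>\sqrt s$, then $X$ and $(\xi_k)$ can be coupled so that $W_t\subset U(s)$ whp.*

(b) *If $t<\sqrt s$, then they can be coupled together with a random set $S$, independent of $X$, so that $\min_x\mathbb P(x\in S)\to1$ and $U(s)\cap S\subset W_t$ whp.*

**Proof.** Choose $z$ strictly between $t$ and $\sqrt s$. Put $\varepsilon=|t-z|/2$ and $u=b^2z^2/2$. Realize the continuous-time walk as $X_{N(\cdot)}$, where $N$ is an independent Poisson process of rate $6/\kappa$. Almost surely $\{L=0\}=U_{N(\tau)}$.

By Lemma 3, $\max_x\mathbb E\,\Gamma(x)^2\le4b^2\operatorname{Var}\eta(o)=O(1)$. Taking means and variances in (6) gives
$$\mathbb EL(x)=u,\qquad\operatorname{Var}L(x)=2u\,\mathbb E\,\Gamma(x)^2=O(u).$$
So $\tau=\sum_xL(x)$ has mean $u|V|$ and standard deviation $O(\sqrt u\,|V|)$. As $u\to\infty$ and $6u|V|/\kappa\sim z^2T$, the law of large numbers for $N$ gives
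$$N(\tau)/T\to z^2\quad\text{in probability}.\tag{8}$$
Also $|\eta(o)|\le\varepsilon$ whp.

By Lemma 3(i), we may use $b(\eta-\eta(o))$ as the field on the right side of (6) or (7). Either relation can be made to hold almost surely in a coupling; for (7) this is Strassen's theorem. The full walk and the fields $\xi_k$ are then sampled from their conditional laws.

(a) Couple so that $\sqrt{2L}\le b\max\{z-\eta+\eta(o),0\}$. When $|\eta(o)|\le\varepsilon$, the right side vanishes on $W_t$, so $W_t\subset U_{N(\tau)}$. Since $z^2>s$, (8) gives $U_{N(\tau)}\subset U(s)$ whp.

(b) Couple so that $2L+\Gamma^2=b^2(z-\eta+\eta(o))^2$, with $\Gamma$ independent of the walk. Let $S=\{x:|\Gamma(x)|\le\varepsilon b\}$. Since $b\to\infty$, we have $\min_x\mathbb P(x\in S)\to1$. Since $z^2<s$, (8) shows that whp $L$ vanishes on $U(s)$. Thus whp every $x\in U(s)\cap S$ satisfies $|z-\eta(x)+\eta(o)|\le\varepsilon$, and hence $\eta(x)\ge z-2\varepsilon=t$. ∎

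## 5. Proofs of the theorems

Put $\ell=\lfloor sT\rfloor$. We may resample the lamp at $o$ at time zero. This matters only if the walker never moves, so it changes the law at time $\ell$ by at most $(1-\kappa)^\ell=o(1)$ in total variation. Given the walk, the lamps at time $\ell$ then equal $+1$ on $U_\ell$ and are independent fair signs elsewhere.

Let $\nu$ be the uniform law on $V$, or on the appropriate parity class in the periodic case. The target law $\Pi$ is the product of the uniform law on lamps and $\nu$.

### Theorem 1: lower bound

Let $s<\Psi$, and choose $\sqrt s<t<\sqrt\Psi$. By Proposition 7 and Lemma 8(a), whp some ball $Q$ has $|U_\ell\cap Q|>2\sqrt{|Q|}\log n$.

There are at most $2n|V|$ balls. Hoeffding's inequality, applied given the walk, and a union bound show that whp
$$\Bigl|\sum_{x\in Q\setminus U_\ell}\sigma_x\Bigr|\le\sqrt{|Q|}\,\log n\qquad\text{for every ball }Q.$$
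Hence whp some ball has $\sum_{x\in Q}\sigma_x>\sqrt{|Q|}\log n$. Under $\Pi$, the same union bound shows that this event has probability tending to zero. So $d_n(\ell)\to1$.

### Theorem 1: upper bound

Let $s>\Psi$, and choose $t>0$ and $s_1$ with $\Psi<t^2<s_1<s$. Put $\ell_1=\lfloor s_1T\rfloor$ and $U=U_{\ell_1}$. Let $\mathcal H$ be generated by $X_0,\dots,X_{\ell_1}$. Take $m$ and $W^*$ from Proposition 5, and use the coupling of Lemma 8(b) for $s_1$ and $t$.

*The exponential moment.* The event $B=\{U\cap S\not\subset W^*\}$ has probability tending to zero. By Markov's inequality, the event
$$H=\{\mathbb P(B\mid\mathcal H)\le1/4\}\in\mathcal H$$
holds whp. For large $n$, on $H$, every $x\in U$ satisfies
$$\mathbb P(x\in W^*\mid\mathcal H)\ge\mathbb P(x\in S)-\tfrac14\ge\tfrac12.$$
Take an independent copy of the whole coupling. On $H\cap H'$,
$$\mathbb E\bigl[\,|W^*\cap W^{*\prime}|\ \big|\ \mathcal H,\mathcal H'\bigr]\ge\tfrac14|U\cap U'|.$$
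Conditional Jensen's inequality and Proposition 5 now give
$$\mathbb E\bigl[\mathbf 1_{H\cap H'}\,2^{|U\cap U'|}\bigr]\le\mathbb E\,16^{|W^*\cap W^{*\prime}|}=1+o(1).\tag{9}$$

*The position.* The transition matrix of $X$ has eigenvalues $1-\kappa\lambda(\omega)/6$. Each of $\lambda(\omega)$ and $12-\lambda(\omega)=4\sum_i\cos^2(\omega_i/2)$ is either zero or at least of order $n^{-2}$. So all eigenvalues other than $\pm1$ have modulus at most $1-c/n^2$, and $-1$ occurs only in the periodic case. Since $e^{-c(\ell-\ell_1)/n^2}=o(1/|V|)$, the spectral expansion gives, uniformly in $y$ and in the past,
$$\mathbb P(X_\ell=y\mid\mathcal H)\le(1+o(1))\,\nu(y).\tag{10}$$

*Conclusion.* The law of the chain at time $\ell$, restricted to $H$ and not renormalized, has density
$$f(\sigma,y)=\frac1{\nu(y)}\,\mathbb E\Bigl[\mathbf 1_H\mathbf 1_{\{X_\ell=y\}}\prod_{x\in U_\ell}(1+\sigma_x)\Bigr]$$
with respect to $\Pi$. For any two sets $A_1,A_2$, the average over $\sigma$ of $\prod_{x\in A_1}(1+\sigma_x)\prod_{x\in A_2}(1+\sigma_x)$ is $2^{|A_1\cap A_2|}$. Using $U_\ell\subset U$, then (10) and (9), we obtain
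$$\int f^2\,d\Pi\le\sum_{y:\,\nu(y)>0}\frac1{\nu(y)}\,\mathbb E\Bigl[\mathbf 1_{H\cap H'}\mathbf 1_{\{X_\ell=X'_\ell=y\}}\,2^{|U\cap U'|}\Bigr]\le1+o(1).$$
Also $\int f\,d\Pi=\mathbb P(H)\to1$. Therefore $\int(f-1)^2\,d\Pi\to0$, and
$$d_n(\ell)\le\mathbb P(H^c)+\int|f-1|\,d\Pi+o(1)\to0.$$
This proves Theorem 1. ∎

### Theorem 2

Apply Lemma 6 with $A=V$, $j=0$, $k=m$ and $\gamma=(1+2\phi)^{-1/2}$, so that $e_0=2\gamma^2/m>0$. It shows that whp $\max\eta\ge\sqrt{1+2\phi}-3/\sqrt m$. As $m$ is arbitrary, Lemma 8(a) gives $U(s)\ne\emptyset$ whp for every $s<1+2\phi$. This proves the lower bound.

Now let $\sqrt{1+2\phi}<t<\sqrt s$. Since $\eta$ has weight $1+2\phi$, (2) and a union bound give $W_t=\emptyset$ whp. By Lemma 8(b), $U(s)\cap S=\emptyset$ whp. As $S$ is independent of the walk,
$$\mathbb P(U(s)\ne\emptyset)\,\min_x\mathbb P(x\in S)\le\mathbb P(U(s)\cap S\ne\emptyset)\to0.$$
By transitivity, each block of $\lfloor sT\rfloor$ steps therefore covers $V$ with probability $1-o(1)$, whatever its starting point. The expected cover time is thus at most $(1+o(1))sT$. Let $s\downarrow1+2\phi$. ∎
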